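\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}

\title[Number of visits for $\phi$-mixing dynamics]{Number of visits for $\phi$-mixing dynamics:\\ a short proof of the compound Poisson limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallo, Haydn and Vaienti proved by the Stein-Chen method that, for $\phi$-mixing systems, the number of visits to shrinking unions of cylinders is asymptotically compound Poisson. We give a short and elementary proof of their theorem. The generating function of the number of visits satisfies an exact one-step recursion, which two uses of the mixing inequality turn into a geometric progression. The proof needs neither the summability of $\phi$, nor the moment condition on the clusters, nor the nesting of the sets.
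\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

An orbit of a measure preserving system rarely enters a set of small measure $p$. To see a nontrivial number of visits one has to follow it for a time $t/p$, which is Kac's scaling. If the system mixes well, visits which are far apart in time are almost independent. Visits which are close in time need not be: near a periodic point, for instance, they come in {\em clusters}. One therefore expects a Poisson number of clusters with independent sizes, that is, a {\em compound Poisson distribution}.

Gallo, Haydn and Vaienti \cite[Theorem 5]{GHV} established this limit for $\phi$-mixing and $\psi$-mixing measures, when the targets are arbitrary unions of cylinders whose outer approximations are small. The parameters of the limit are the differences $\alpha_\ell-\alpha_{\ell+1}$, where $\alpha_\ell$ is the limiting probability that a visit is followed by exactly $\ell-1$ short returns. Their proof relies on bounds for the solution of the compound Poisson Stein equation, on a dyadic decomposition of the long range error, and on a lemma from \cite{HV20} which identifies the parameters when $\sum_\ell\ell^2\alpha_\ell<\infty$.

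The purpose of this paper is to prove that theorem without any of these tools. Let $F_m$ be the generating function of the number of visits at times $1,\dots,m$, and let $G_m$ be the same function conditioned on a visit at time $0$. Invariance of the measure gives the exact relation
\[
F_{m+1}=F_m-(1-z)\,p\,G_m .
\]
After a visit, the orbit completes its cluster and then forgets where it started, so that $G_m\approx G\,F_m$ with $G=\sum_\ell\alpha_\ell z^{\ell-1}$. Thus $F_m$ is nearly a geometric progression, and at time $t/p$ it is close to $e^{-t(1-z)G}$. This is the required generating function: multiplying $G$ by $1-z$ is what produces the differences $\alpha_\ell-\alpha_{\ell+1}$. The only estimate to be proved is $G_m\approx G\,F_m$, which is Lemma~\ref{lem:factor}.

The argument has a direct ancestor. At $z=0$ the relation above is the one by which Hirata, Saussol and Vaienti \cite[Section 2]{HSV} deduce the exponential law from the closeness of the entry and return time distributions. The division of the error into three terms is also modelled on theirs. For general $z$ the relation is a discrete form of the Palm-Khinchin equations \cite{DVJ}. The duality between entries and returns was developed in \cite{HLV}, and Zweim\"uller \cite{Zw} used it for the whole process of visits, with no clusters or with geometric ones. What we add is that one scalar recursion handles every cluster distribution, identifies its parameters, and covers both directions of $\phi$-mixing.

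Let us briefly recall some other contributions. Poisson laws for hyperbolic systems go back to \cite{Pit,Hir}, and the compound law at periodic points was obtained in \cite{HV09}. In extreme value theory, compound Poisson limits are classically derived by cutting time into blocks \cite{HHL}. Blocks are also used in \cite{HV20} for neighbourhoods of null sets, and by Abadi and Saussol \cite{AS}, who obtain the exponential law for the first entry with no assumption on the rate of mixing. Chazottes and Collet \cite{CC} prove a Poisson approximation by direct comparison with a Bernoulli process, and in \cite{AFGV} the characteristic function of the number of visits is computed by perturbing a transfer operator. The closest recent work is that of Haydn and Park \cite{HP}, who also avoid the Stein-Chen method for $\phi$-mixing measures. They combine generating functions with blocks, a convolution estimate and Cauchy estimates. They assume a finite partition and polynomial decay of $\phi$, and they use the moment condition to express the limit through the $\alpha_\ell$.

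The results are stated in Section~\ref{sec:results} and their assumptions are discussed in Section~\ref{sec:discussion}. Section~\ref{sec:proofs} contains the proofs and can be read directly after Section~\ref{sec:results}.

\section{Main results}\label{sec:results}

Let $T$ be a measurable map of $\Omega$ which preserves a probability measure $\mu$. We write $\E$ for the integral against $\mu$, and $\mu_U=\mu(\,\cdot\,\cap U)/\mu(U)$ when $\mu(U)>0$. Let $\A$ be a countable measurable partition, with joins $\A^n=\bigvee_{j=0}^{n-1}T^{-j}\A$ (for two-sided joins see Subsection~\ref{sec:invertible}), and put $\mathcal F=\sigma(\bigcup_n\A^n)$.

\begin{definition}\label{def:phi}
The measure $\mu$ is {\em right $\phi$-mixing} if there is a sequence $\phi(k)\searrow0$ such that
\[
\left|\mu(A\cap T^{-n-k}B)-\mu(A)\mu(B)\right|\le\phi(k)\,\mu(B)
\]
for all $n,k\ge1$, $A\in\sigma(\A^n)$ and $B\in\mathcal F$. It is {\em left $\phi$-mixing} if this holds with $\phi(k)\mu(A)$ on the right hand side, and {\em $\psi$-mixing} if it holds with $\psi(k)\mu(A)\mu(B)$, where $\psi(k)\searrow0$.
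\end{definition}

A $\psi$-mixing measure is both right and left $\phi$-mixing, with $\phi=\psi$, so it needs no separate treatment.

\subsection{The number of visits in a fixed set $U$}

Let $U\in\sigma(\A^n)$ have measure $p>0$, and put $I_j=\ind_U\circ T^j$. For $t>0$, the number of visits in Kac's scaling is
\[
W=I_0+\dots+I_{N-1},\qquad N=\lfloor t/p\rfloor+1 .
\]
Let $\tau_U^\ell$ be the time of the $\ell$-th return to $U$, with $\tau_U^0=0$, and set
\[
\alpha_\ell(L,U)=\mu_U\big(\tau_U^{\ell-1}\le L<\tau_U^{\ell}\big)=\mu_U(I_1+\dots+I_L=\ell-1),\qquad \ell\ge1 .
\]
For $z\in[0,1)$ and $m\ge0$ we define
\[
F_m=\E\big[z^{I_1+\dots+I_m}\big],\qquad
G_m=\int z^{I_1+\dots+I_m}\,d\mu_U=\sum_{\ell=1}^{m+1}\alpha_\ell(m,U)\,z^{\ell-1}.
\]
Both lie in $[0,1]$, and $F_0=1$.

Write $A_i(S)$ for the union of the atoms of $\A^i$ which meet a set $S$. For $1\le i\le n$, the approximations of $U$ by its first and by its last $i$ symbols are
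\[
U^i=A_i(U),\qquad \tilde U^i=T^{-(n-i)}A_i(T^{n-i}U).
\]
Both contain $U$, and $U^n=\tilde U^n=U$. The error will be measured, for an integer $K\ge1$, by
\begin{equation}\label{eq:eps}
\varepsilon=2\phi(K)+\sum_{i=K}^n\mu(U^i)+(n+5K)\,p .
\end{equation}

\begin{theorem}\label{thm:fixed}
Let $\mu$ be right $\phi$-mixing and let $U\in\sigma(\A^n)$ have measure $p>0$. Then for all $t>0$, $K\ge1$ and $z\in[0,1)$,
\[
\left|\E\big[z^W\big]-\big(1-(1-z)\,p\,G_{2K}\big)^N\right|\le(t+p)\,\varepsilon+2Kp .
\]
If $\mu$ is left $\phi$-mixing, the same holds with $\tilde U^i$ in place of $U^i$ in \eqref{eq:eps}.
\end{theorem}

\subsection{The number of visits in a shrinking sequence $\{U_n\}_{n\ge1}$}

Now let $U_n\in\sigma(\A^n)$, $n\ge1$, be sets of positive measure, and let $W_n$ be the variable $W$ associated with $U_n$. When the limits exist (the first one for all large $L$), we put
\begin{equation}\label{eq:alpha}
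\alpha_\ell(L)=\lim_{n\to\infty}\alpha_\ell(L,U_n),\qquad \alpha_\ell=\lim_{L\to\infty}\alpha_\ell(L).
\end{equation}
Given summable numbers $\tilde\lambda_\ell\ge0$, the {\em compound Poisson distribution with parameters $t\tilde\lambda_\ell$} is the probability measure on $\mathbb N_0$ with generating function $\exp\big(t\sum_{\ell\ge1}\tilde\lambda_\ell(z^\ell-1)\big)$.

\begin{theorem}\label{thm:main}
Assume that:
\begin{enumerate}
\item $\mu$ is right $\phi$-mixing (for instance $\psi$-mixing);
\item there is a sequence $a_K\to0$ such that, for each $K$, one has $\sum_{i=K}^n\mu(U_n^i)\le a_K$ for all large $n$;
\item the limits \eqref{eq:alpha} exist for every $\ell\ge1$.
\end{enumerate}
Then the numbers $\tilde\lambda_\ell=\alpha_\ell-\alpha_{\ell+1}$ are nonnegative and summable, and for every $t>0$
\[
\sup_{E\subset\mathbb N_0}\big|\mu(W_n\in E)-\tilde\nu(E)\big|\longrightarrow0\qquad(n\to\infty),
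\]
where $\tilde\nu$ is the compound Poisson distribution with parameters $t\tilde\lambda_\ell$, $\ell\ge1$. The same is true for left $\phi$-mixing measures, with $\tilde U_n^i$ in place of $U_n^i$ in {\rm(2)}.
\end{theorem}

\section{Discussion of the results}\label{sec:discussion}

\subsection{Concerning the assumptions}
Theorem~\ref{thm:main} contains all the cases of \cite[Theorem 5]{GHV}. That theorem has three further assumptions, which are not needed here.
\begin{itemize}
\item It requires $\phi$ to be summable, unless $\mu$ is $\psi$-mixing. A sum over $\phi$ appears when each possible time of an intermediate return is estimated separately. We take the union over these times first and apply the mixing inequality once.
\item It requires $\sum_\ell\ell^2\alpha_\ell<\infty$. This serves to convert the parameters given by the Stein-Chen method, which count visits on both sides of a given one, into the $\alpha_\ell$. In our recursion the $\alpha_\ell(m,U)$ are the coefficients of $G_m$, so there is nothing to convert.
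\item It requires the sets $U_n$ to be nested. We never compare two of them.
\end{itemize}
The total variation bounds for a fixed set in \cite[Theorems 2 and 4]{GHV} are neither used nor reproved here. Theorem~\ref{thm:fixed} takes their place in the proof of the limit theorem.

\subsection{Invertible maps}\label{sec:invertible}
For invertible $T$, the symbol $\A^n$ denotes in \cite{GHV} the centred join $\bigvee_{|j|<n}T^{-j}\A$. The only property of the joins that we use is
\begin{equation}\label{eq:joins}
T^{-j}\sigma(\A^a)\subset\sigma(\A^b)\qquad\text{for } j\ge0,\ b\ge a+j .
\end{equation}
It holds for both conventions, so our statements and proofs are valid word for word with either one.

In applications one should nevertheless use the forward joins for invertible maps too, which is possible because we do not need $\A$ to be generating. Indeed, with centred joins Definition~\ref{def:phi} allows $B=T^{n+k}A$, and this forces $\mu(A)\in\{0,1\}$. A centred target can be replaced by $T^{-(n-1)}U_n$, which is measurable for the forward join of order $2n-1$ and has the same statistics of visits.

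One cannot instead combine the usual mixing between past and future with centred approximations in (2). To see this, take the fair Bernoulli shift on $\{0,1\}^{\mathbb Z}$, and let
\[
B_n=\{x_1=\dots=x_{n-1}=1\},\qquad U_n=B_n\cup T^nB_n .
\]
These sets are nested, and the centred $i$-approximation of $U_n$ is $U_i$, of measure at most $2^{2-i}$. Up to a conditional probability $o(1)$, returns within a fixed time occur only by prolonging the run of ones. Hence $\alpha_\ell=2^{-\ell}$ and $\tilde\nu(\{1\})>0$. But each visit to $B_n$ is followed $n$ steps later by a visit to $T^nB_n$. Therefore $W_n$ is even outside a set of measure at most $2n\mu(B_n)+N\mu(B_n)^2$, which tends to $0$.

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{The recursion}
Fix $U\in\sigma(\A^n)$ and $z\in[0,1)$. By invariance, $F_m$ can be computed on any $m$ consecutive indices. In $F_{m+1}=\E[z^{I_0+\dots+I_m}]$ we substitute $z^{I_0}=1-(1-z)I_0$ and obtain
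\begin{equation}\label{eq:rec}
F_{m+1}=F_m-(1-z)\,p\,G_m .
\end{equation}
Substituting $z^{I_m}=1-(1-z)I_m$ instead, and comparing with \eqref{eq:rec}, we see that $G_m$ can be read in either direction of time:
\begin{equation}\label{eq:sym}
\E\big[I_0\,z^{I_1+\dots+I_m}\big]=p\,G_m=\E\big[I_m\,z^{I_0+\dots+I_{m-1}}\big].
\end{equation}

We also need the mixing inequality for functions. Let $f,g$ take values in $[0,1]$, with $f$ measurable for $\sigma(\A^a)$ and $g$ measurable for $\mathcal F$. Applying Definition~\ref{def:phi} to the sets $\{f>r\}$ and $\{g>s\}$ and integrating over $r,s\in[0,1]$ gives
\begin{equation}\label{eq:mix}
\big|\E[f\cdot g\circ T^{a+K}]-\E[f]\,\E[g]\big|\le
\begin{cases}\phi(K)\,\E[g]&\text{in the right $\phi$-mixing case,}\\ \phi(K)\,\E[f]&\text{in the left $\phi$-mixing case.}\end{cases}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:fixed}}

\begin{lemma}\label{lem:factor}
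Under the assumptions of Theorem~\ref{thm:fixed}, $|G_m-G_{2K}F_m|\le\varepsilon$ for all $m\ge2K$.
\end{lemma}

\begin{proof}
For $0\le j\le m$ put $J_j=I_{m-j}$ in the right case and $J_j=I_j$ in the left case. Let $\Delta=n+3K$ and
\[
X=J_0\,z^{J_1+\dots+J_{2K}},\qquad Y=z^{J_{\Delta+1}+\dots+J_m},
\]
with $Y=1$ if $m\le\Delta$. By \eqref{eq:sym} and invariance, in both cases
\[
\E\big[J_0\,z^{J_1+\dots+J_m}\big]=p\,G_m,\qquad \E[X]=p\,G_{2K}\le p .
\]
We pass from $p\,G_m$ to $p\,G_{2K}F_m$ in three steps.

\smallskip
(i) {\em Removing the gap.} The functions $J_0z^{J_1+\dots+J_m}$ and $XY$ take values in $[0,1]$. They agree unless $J_0=1$ and $J_j=1$ for some $j$ with $2K<j\le\min(\Delta,m)$. For each such $j$ let $i=\min(j-K,n)$, and enlarge the event $\{J_j=1\}$ to
\[
H_j=T^{-(m-j)}U^{i}\quad\text{(right case)},\qquad H_j=T^{-j}\tilde U^{i}\quad\text{(left case)}.
\]
Let $H$ be the union of the $H_j$.
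\begin{itemize}
\item In the right case $m-j+i\le m-K$, so $H\in\sigma(\A^{m-K})$, while $\{J_0=1\}=T^{-m}U$.
\item In the left case $j+n-i\ge n+K$, so $H\in T^{-(n+K)}\mathcal F$, while $\{J_0=1\}=U\in\sigma(\A^n)$.
\end{itemize}
In both cases Definition~\ref{def:phi} gives $\mu(\{J_0=1\}\cap H)\le p\,(\phi(K)+\mu(H))$. At most $2K$ of the indices $j$ satisfy $j-K>n$, and for these $\mu(H_j)=p$. The other indices give distinct values of $i$ between $K$ and $n$. Hence, with $\tilde U^i$ for $U^i$ in the left case,
\[
\big|p\,G_m-\E[XY]\big|\le p\,\Big(\phi(K)+\sum_{i=K}^n\mu(U^i)+2Kp\Big).
\]

(ii) {\em Separating $X$ from $Y$.} We claim that
\[
\big|\E[XY]-\E[X]\,\E[Y]\big|\le p\,\phi(K).
\]
This is trivial if $m\le\Delta$. Otherwise it is \eqref{eq:mix}, since $\E[X]\le p$:
\begin{itemize}
\item in the right case $Y$ is $\sigma(\A^{m-3K})$-measurable and $X$ has the form $g\circ T^{m-2K}$;
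\item in the left case $X$ is $\sigma(\A^{n+2K})$-measurable and $Y$ has the form $g\circ T^{n+3K}$.
\end{itemize}

(iii) {\em Restoring the missing indices.} The functions $Y$ and $z^{J_1+\dots+J_m}$ agree unless $J_j=1$ for some $1\le j\le\min(\Delta,m)$. So $|\E[Y]-F_m|\le\Delta p$, and
\[
\big|\E[X]\,\E[Y]-p\,G_{2K}F_m\big|\le p\,(n+3K)\,p .
\]

The three bounds add up to $p\,\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Put $q=1-(1-z)\,p\,G_{2K}\in[0,1]$. By \eqref{eq:rec},
\[
F_{m+1}-qF_m=(1-z)\,p\,(G_{2K}F_m-G_m).
\]
In absolute value this is at most $p\,\varepsilon$ for $m\ge2K$, by Lemma~\ref{lem:factor}, and at most $p$ for $m<2K$. Therefore
\[
|F_N-q^N|=\Big|\sum_{m=0}^{N-1}q^{N-1-m}(F_{m+1}-qF_m)\Big|\le Np\,\varepsilon+2Kp .
\]
Since $F_N=\E[z^W]$ and $Np\le t+p$, the theorem follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
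The argument is the same in the right and left cases. Put $p_n=\mu(U_n)$. The approximations of $U_n$ contain $U_n$, so (2) gives $(n-K+1)p_n\le a_K$ for large $n$. As $a_K\to0$, it follows that $np_n\to0$.

Fix $z\in[0,1)$ and a large $K$, and let $n\to\infty$ in Theorem~\ref{thm:fixed}. Then $Np_n\to t$, and the finite sum $G_{2K}$ converges by (3). We get
\[
\limsup_{n\to\infty}\Big|\E\big[z^{W_n}\big]-\exp\Big(-t(1-z)\sum_{\ell\ge1}\alpha_\ell(2K)z^{\ell-1}\Big)\Big|\le t\,\big(2\phi(K)+a_K\big).
\]
Now let $K\to\infty$. Since $0\le\alpha_\ell(2K)\le1$ and $z<1$, dominated convergence yields
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\E\big[z^{W_n}\big]=\exp\Big(-t(1-z)\sum_{\ell\ge1}\alpha_\ell z^{\ell-1}\Big)=\exp\Big(-t\alpha_1+t\sum_{\ell\ge1}\tilde\lambda_\ell z^\ell\Big).
\end{equation}

The continuity theorem \cite[Section XI.6]{Fel} says that if probability generating functions converge at every point of $(0,1)$, then their coefficients converge to the Taylor coefficients of the limit. So $\mu(W_n=\ell)$ converges to the coefficient of $z^\ell$ in \eqref{eq:limit}. For $\ell\ge1$ this coefficient is $t\tilde\lambda_\ell+O(t^2)$ as $t\to0$. It is nonnegative for every $t>0$, and hence $\tilde\lambda_\ell\ge0$.

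By Fatou's lemma $\sum_\ell\alpha_\ell\le1$, so $\alpha_\ell\to0$ and $\sum_\ell\tilde\lambda_\ell=\alpha_1$. Thus \eqref{eq:limit} is the generating function of $\tilde\nu$, and $\mu(W_n=\ell)\to\tilde\nu(\{\ell\})$ for every $\ell\ge0$. Finally, by dominated convergence,
\[
\sup_{E\subset\mathbb N_0}\big|\mu(W_n\in E)-\tilde\nu(E)\big|=\sum_{\ell\ge0}\big(\tilde\nu(\{\ell\})-\mu(W_n=\ell)\big)^+\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{remark}
The assumptions of Theorem~\ref{thm:main} imply $\sum_\ell\alpha_\ell=1$. Indeed, in Lemma~\ref{lem:factor} let first $n\to\infty$, so that $F_m\to1$, then $m\to\infty$, and then $z\to1$. This gives $|\sum_\ell\alpha_\ell-1|\le2\phi(K)+a_K$ for all large $K$. Consequently $\alpha_1>0$, and the mean cluster size $\sum_\ell\ell\tilde\lambda_\ell/\sum_\ell\tilde\lambda_\ell$ equals $1/\alpha_1$, the inverse of the extremal index, without any moment condition.
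\end{remark}

\end{document}
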